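# A short proof of the sharp Poincaré inequality of Di Fratta, Fiorenza and Slastikov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Fratta, Fiorenza and Slastikov proved a sharp Poincaré-type inequality for vector fields on the circle and found all its extremals. We give a short proof of the full theorem. Subtracting an explicit field removes the horizontal mean of a competitor without changing its deficit, and Wirtinger's inequality then finishes the proof. The same argument gives the sharp inequality, with all extremals, on spheres of every dimension.

## 1. Statement and previous work

Identify $\mathbb S^1$ with $\mathbb R/2\pi\mathbb Z$, and put
$$n(t)=(\cos t,\sin t,0),\qquad \tau(t)=n'(t),\qquad e_3=(0,0,1).$$
A vector is *horizontal* if it is orthogonal to $e_3$. Unmarked integrals are over $\mathbb S^1$.

The following is the main result of [1] (Theorem 2 there).

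**Theorem 1 (Di Fratta–Fiorenza–Slastikov).** *Let $K=\kappa^2>0$ and*
$$
\lambda=c_\kappa^2=\begin{cases}\tfrac12\big(K+4-\sqrt{K^2+16}\big),&0<K\le3,\\[2pt] 1,&K\ge 3.\end{cases}
$$
*Every $u\in H^1(\mathbb S^1,\mathbb R^3)$ satisfies*
$$
\int|u'|^2+K\int|u\times n|^2\ \ge\ \lambda\int|u|^2, \tag{1}
$$
*and $\lambda$ is the best constant. Under the normalization $\int|u|^2=2\pi$, equality holds exactly for the following fields, with $\theta$ arbitrary.*

1. *If $K>3$: $u=\pm n$.*
2. *If $K=3$: for $0\le\rho\le1/\sqrt5$,*
$$u=\sqrt2\rho\cos(t+\theta)\,\tau+\Big[\pm\sqrt{1-5\rho^2}+2\sqrt2\rho\sin(t+\theta)\Big]n.$$
3. *If $K<3$: with $\phi=\frac12\arctan(4/K)$,*
$$u=\sqrt2\sin\phi\cos(t+\theta)\,\tau+\sqrt2\cos\phi\sin(t+\theta)\,n.$$
*No extremal is $\mathbb S^2$-valued in this case.*

**Previous work.** To my knowledge, the only earlier proof is the one in [1]. It has five stages:

- obtain a constrained minimizer by the direct method;
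- show from its Euler–Lagrange equation that it is horizontal;
- expand it in Fourier series in the moving frame $(\tau,n)$;
- use a second Euler–Lagrange system, in sequence space, to exclude the frequencies $\ge2$;
- solve the remaining finite-dimensional constrained problem in three regimes.

That proof follows the scheme by which Di Fratta, Slastikov and Zarnescu [2] proved the analogous inequality on $\mathbb S^2$, using vector spherical harmonics.

**What is new.** The proof in Section 2 uses none of these stages. It consists of one explicit differentiation, one integration by parts, and the scalar Wirtinger inequality. The inequality and its equality cases are read off from a single identity, (5) below. Section 4 shows that the same argument reproves the inequality of [2] and extends it to all dimensions.

Wirtinger's inequality is applied to this energy in [1, Proposition 3], where zero horizontal mean is a hypothesis. In [3], zero mean is enforced by a penalty term. The new observation is that in (1) zero horizontal mean can be arranged at no cost. The general device, subtracting a null vector of a quadratic form to impose a normalization, is classical.

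## 2. Proof of Theorem 1

If $f\in H^1(\mathbb S^1)$ has mean zero and Fourier coefficients $f_k$, Parseval's identity gives Wirtinger's inequality:
$$
\int\big(|f'|^2-|f|^2\big)=2\pi\sum_{k\ne0}(k^2-1)|f_k|^2\ \ge\ 0. \tag{2}
$$

Let $Pu=u-(u\cdot n)n$, so that $|Pu|=|u\times n|$. The deficit in (1) is
$$D(u)=\int\big(|u'|^2+K|Pu|^2-\lambda|u|^2\big).$$

In Steps 1–3, assume $K\le3$. Then $\lambda$ is the smaller root of $p(x)=x^2-(K+4)x+2K$. Since $p(0)>0$, $p(K)=-2K<0$ and $p(1)=K-3\le 0$, we have
$$
K(2-\lambda)=\lambda(4-\lambda),\qquad 0<\lambda<K,\qquad \lambda\le1, \tag{3}
$$
and $\lambda=1$ exactly when $K=3$.

**Step 1. Fields that do not change the deficit.** For a constant horizontal vector $m$, put
$$h=(m\cdot n)\,n,\qquad w_m=(2-\lambda)\,m+\lambda h .$$
Differentiating twice gives
$$h''=2(m\cdot\tau)\tau-2(m\cdot n)n=2m-4h.$$
In particular $h$ has mean $m/2$, so $w_m$ has mean $(2-\lambda/2)\,m$.

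Since $Pw_m=(2-\lambda)(m-h)$, the first relation in (3) gives
$$
-w_m''+KPw_m=\lambda\big[\,4h-2m+(4-\lambda)(m-h)\,\big]=\lambda w_m .
$$
Take the scalar product with any $\psi\in H^1(\mathbb S^1,\mathbb R^3)$ and integrate by parts. This shows that $w_m$ lies in the kernel of the symmetric bilinear form of $D$. Hence
$$
D(w_m+\psi)=D(\psi)\qquad\text{for all }\psi. \tag{4}
$$

**Step 2. The inequality.** Given $u$, choose $m$ so that $w_m$ has the same mean as the horizontal part of $u$. This is possible because $2-\lambda/2\neq0$. Then
$$u=w_m+v+u_3e_3,\qquad v\text{ horizontal with mean zero}.$$
By (4),
$$
\boxed{\,D(u)=\int\big(|v'|^2-|v|^2\big)+(1-\lambda)\int|v|^2+K\int|Pv|^2+\int\big(|u_3'|^2+(K-\lambda)u_3^2\big).}
\tag{5}
$$
All four terms are nonnegative, by (2) and (3). This proves (1).

**Step 3. Equality.** Suppose $D(u)=0$. The last two terms of (5) give $u_3=0$ and $v=bn$, where $b=v\cdot n\in H^1$. Then $|v'|^2=|b'|^2+b^2$, so (5) becomes
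$$D(u)=\int |b'|^2+(1-\lambda)\int b^2 .$$
Thus
$$
u=w_m+bn,\qquad b\text{ constant},\qquad b=0\ \text{ if }K<3. \tag{6}
$$
Conversely, (5) vanishes for every field (6). In particular, $\lambda$ is sharp.

**Step 4. The case $K>3$.** The deficit is the deficit for $K=3$ plus $(K-3)\int|Pu|^2$, so it is nonnegative. It can vanish only if $u=bn$ for a scalar function $b$, and then it equals $\int|b'|^2$. So the extremals are exactly the constant multiples of $n$. This gives sharpness and case 1.

**The extremals in coordinates.** It remains to write (6) in the stated form. For $m=r(\sin\theta,\cos\theta,0)$ with $r\ge0$, the field (6) is
$$
u=(2-\lambda)\,r\cos(t+\theta)\,\tau+\big[b+2r\sin(t+\theta)\big]\,n. \tag{7}
$$

If $K=3$, put $r=\sqrt2\rho$. The normalization reads $b^2+5\rho^2=1$, which gives case 2.

If $K<3$, then $b=0$. Define $\phi\in(0,\pi/4)$ by $\tan\phi=(2-\lambda)/2$. By (3),
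$$\tan2\phi=\frac{4(2-\lambda)}{\lambda(4-\lambda)}=\frac4K .$$
The normalization reads $2r=\sqrt2\cos\phi$, which gives the formula in case 3. Finally, $|u|$ takes the two different values $2r$ and $(2-\lambda)r$, so $u$ is not $\mathbb S^2$-valued. ∎

The proof of Theorem 1 is now complete. The remaining sections are applications.

## 3. Ground states on the cylinder

For completeness we deduce the global minimality statement of [1, Theorem 3]. No regularity theory or separate $z$-invariance result is needed.

**Corollary 2.** *Let $K\ge3$ and $\mathcal C=[-1,1]\times\mathbb S^1$. The only minimizers of*
$$\mathcal E(M)=\int_{\mathcal C}\big(|\nabla M|^2+K|M\times n|^2\big)$$
*in $H^1(\mathcal C,\mathbb S^2)$ are $M=\pm n$.*

*Proof.* Almost every slice $M(z,\cdot)$ lies in $H^1(\mathbb S^1,\mathbb S^2)$. Applying (1) to the slices gives
$$\mathcal E(M)\ge4\pi+\int_{\mathcal C}|\partial_zM|^2,$$
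while $\mathcal E(\pm n)=4\pi$. So $\pm n$ are minimizers, and every minimizer is independent of $z$ and is a unit-length extremal of (1).

For $K>3$ this forces $M=\pm n$. For $K=3$, formula (7) gives
$$|M|^2=b^2+r^2+4br\sin(t+\theta)+3r^2\sin^2(t+\theta).$$
This is identically $1$ only if $r=0$ and $b=\pm1$. ∎

## 4. The same proof on every sphere

Let $S=\mathbb S^{d-1}\subset\mathbb R^d$ with $d\ge3$. Put $n(x)=x$ and $Pu=u-(u\cdot n)n$. The tangential gradient $\nabla$ and the Laplace–Beltrami operator $\Delta$ act on each Cartesian component.

We use two standard facts about scalar spherical harmonics:

- The restriction to $S$ of a homogeneous harmonic polynomial of degree $2$ is an eigenfunction of $-\Delta$ with eigenvalue $2d$.
- If $f\in H^1(S)$ has mean zero, then $\int_S|\nabla f|^2\ge(d-1)\int_Sf^2$.

**Theorem 3.** *Let $K\in\mathbb R$ and*
$$
\lambda=\begin{cases}\tfrac12\Big(K+2d-\sqrt{(K+2d)^2-8(d-1)K}\Big),&K\le d+1,\\[2pt] d-1,&K\ge d+1.\end{cases}
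$$
*Every $u\in H^1(S,\mathbb R^d)$ satisfies*
$$\int_S|\nabla u|^2+K\int_S|Pu|^2\ \ge\ \lambda\int_S|u|^2 .$$
*Equality holds exactly for*
$$u=(2d-2-\lambda)\,m+\lambda\,(m\cdot n)\,n+b\,n,\qquad m\in\mathbb R^d,\ b\in\mathbb R,$$
*where $b=0$ if $K<d+1$, and $m=0$ if $K>d+1$.*

*Proof.* Write $D$ for the deficit, and first assume $K\le d+1$. Then $\lambda$ is the smaller root of the monic quadratic
$$p(x)=K(2d-2-x)-x(2d-x).$$
We have
$$p(d-1)=(d-1)(K-d-1),\qquad p(d-1+K)=(d-3)K-(d^2-1).$$
So $\lambda\le d-1$, with equality exactly when $K=d+1$. Also $\lambda<d-1+K$. For $K>0$ this follows from $\lambda\le d-1$, and for $K\le0$ it follows from $p(d-1+K)<0$.

For $m\in\mathbb R^d$, put $h=(m\cdot n)n$ and $w_m=(2d-2-\lambda)m+\lambda h$. The field $h-m/d$ is the restriction of the harmonic quadratic $(m\cdot x)x-|x|^2m/d$. Therefore $-\Delta h=2d\,h-2m$, and $h$ has mean $m/d$. Using $p(\lambda)=0$, we get
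$$-\Delta w_m+KPw_m=\lambda\big[\,2d\,h-2m+(2d-\lambda)(m-h)\,\big]=\lambda w_m .$$
As in Step 1, adding $w_m$ does not change $D$.

The mean of $w_m$ is $(d-1)(2-\lambda/d)\,m$, and the factor is nonzero. So any $u$ can be written as $w_m+v$ with $v$ of mean zero. Then
$$
D(u)=\int_S\big(|\nabla v|^2-(d-1)|v|^2\big)+(d-1-\lambda)\int_S(v\cdot n)^2+(d-1+K-\lambda)\int_S|Pv|^2 .
$$
All three terms are nonnegative, which proves the inequality.

Equality forces $v=bn$ with $b\in H^1(S)$. Since $|\nabla(bn)|^2=|\nabla b|^2+(d-1)b^2$, the deficit then equals
$$\int_S|\nabla b|^2+(d-1-\lambda)\int_Sb^2.$$
It vanishes exactly when $b$ is constant, with $b=0$ unless $K=d+1$. Conversely, $bn$ has mean zero for constant $b$, so all the listed fields give equality.

For $K>d+1$, the deficit is the deficit for $K=d+1$ plus $(K-d-1)\int_S|Pu|^2$. It is therefore nonnegative. It can vanish only for $u=bn$, and then it equals $\int_S|\nabla b|^2$. ∎

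Take $d=3$ and $K=-\alpha$, and use $|Pu|^2=|u|^2-(u\cdot n)^2$. Theorem 3 becomes
$$
\int_{\mathbb S^2}\big(|\nabla u|^2+\alpha(u\cdot n)^2\big)\ge\gamma\int_{\mathbb S^2}|u|^2,\qquad
\gamma=\begin{cases}\alpha+2,&\alpha\le-4,\\[2pt] \tfrac12\big(\alpha+6-\sqrt{\alpha^2+4\alpha+36}\big),&\alpha>-4.\end{cases}
$$
This is [2, Theorem 1] for all real $\alpha$, together with its equality cases. I am not aware of an earlier statement of Theorem 3 for $d\ge4$.

## References

[1] G. Di Fratta, A. Fiorenza and V. Slastikov, *On symmetry of energy minimizing harmonic-type maps on cylindrical surfaces*, Mathematics in Engineering 5 (2023). arXiv:2110.08755. Numbering follows the arXiv version.

[2] G. Di Fratta, V. Slastikov and A. Zarnescu, *On a sharp Poincaré-type inequality on the 2-sphere and its application in micromagnetics*, SIAM J. Math. Anal. 51 (2019). arXiv:1901.04334.

[3] G. Di Fratta, V. Slastikov and A. Zarnescu, *Sufficient conditions for the existence of minimizing harmonic maps with axial symmetry in the small-average regime*, arXiv:2307.12934.
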